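\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{An Uncountable Self-dual Uniform Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that there is a self-dual uniform matroid on a set of
cardinality $\aleph_1$, in fact that there are $2^{2^{\aleph_1}}$
non-isomorphic ones. We also prove that the corresponding structure modulo
bounded sets exists on every regular uncountable cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a construction and a question of Bowler and Geschke
\cite{BG}. A matroid, in the sense of \cite{BDKPW}, is \emph{uniform} if
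$(B\setminus\{x\})\cup\{y\}$ is a base whenever $B$ is a base, $x\in B$ and
$y\notin B$. It is \emph{self-dual} if the complement of every base is a base.
Bowler and Geschke obtained self-dual uniform matroids on infinite sets from
fragments of Martin's Axiom. They used them to show that a matroid can
consistently have bases of different cardinalities, which is impossible under
GCH by a theorem of Higgs \cite{H}. They showed that ZF does not prove the
existence of an infinite self-dual uniform matroid, and asked whether ZFC does.

Uniform matroids of infinite rank and corank were later built on a countable
set from the hypothesis $\mathfrak r=2^{\aleph_0}$ \cite{EGJKP}, and on
infinite sets of cardinality $<2^{\aleph_0}$, in a more general form, from
Martin's Axiom \cite{GJ}. See also \cite{Jo} for the role of the problem in
the theory. The recent preprint \cite{OAI} constructs in ZFC, on a countable
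set, self-dual direct sums of uniform matroids which are neither finitary nor
cofinitary. We therefore regard the countable case as settled, and claim
nothing about it.

An uncountable ground set $E$ presents a further difficulty. The recursion of
\cite{BG} has $2^{|E|}$ steps, and at a typical step it has to split the
traces of all earlier bases on a set which may be countable. This confines the
method to the case $2^{|E|}=2^{\aleph_0}$. As far as we know, no uniform
matroid with a base that is both uncountable and co-uncountable was known even
under GCH. We show that at $\aleph_1$ no hypothesis is needed:

\begin{theorem}\label{main}
It is provable in ZFC that there is a self-dual uniform matroid on $\omega_1$
all of whose bases have cardinality $\aleph_1$. There are $2^{2^{\aleph_1}}$
pairwise non-isomorphic such matroids.
\end{theorem}

In these matroids every countable set is independent, so all circuits and
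cocircuits are uncountable. One half of the proof works at all regular
uncountable cardinals:

\begin{theorem}\label{quot}
Let $\kappa$ be regular and uncountable. The Boolean algebra
$\cP(\kappa)/[\kappa]^{<\kappa}$ has a set of $2^\kappa$ pairwise incomparable
elements, closed under complements, such that whenever $a\le b$, some member
$c$ of the set satisfies $c\le a$ or $a\le c\le b$ or $b\le c$.
\end{theorem}

We do not know how to extend the other half beyond $\aleph_1$. Thus the
existence in ZFC of self-dual uniform matroids on larger sets remains open.

\smallskip

The bases are chosen in two rounds. First we choose them modulo countable
sets, by a recursion of the kind used in \cite{BG} and \cite{EGJKP}. The
splitting hypothesis is replaced by a chain of ideals, modulo each of which
splitting is always possible. The use of a large independent family to leave
room for $2^\kappa$ steps goes back to Kunen \cite{Ku}. In the second round we
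choose the bases inside each selected class by an explicit formula, which
compares what has been added to a fixed set with what has been removed from
it. The main work is to make every uncountable set outweigh every countable
one in this formula without losing an intermediate value property. Section 2
reduces Theorem \ref{main} to two assertions, one for each round, and sections
3--5 prove them.

\section{The basic construction}

Recall from \cite{BDKPW} that $\cB\subseteq\cP(E)$ is the set of bases of a
matroid if the following hold, where a set is \emph{independent} if it is
contained in a member of $\cB$:
\begin{itemize}
\item $\cB\neq\emptyset$;
\item if $B,B'\in\cB$ and $x\in B\setminus B'$, there is $y\in B'\setminus B$
with $(B\setminus\{x\})\cup\{y\}\in\cB$;
\item if $I\subseteq X\subseteq E$ and $I$ is independent, there is a maximal
independent subset of $X$ containing $I$.
\end{itemize}
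For $I\subseteq X$, let $[I,X]=\{D:I\subseteq D\subseteq X\}$. Say that $B$
\emph{settles} the pair $(I,X)$ if
\[
B\subseteq I\quad\text{or}\quad I\subseteq B\subseteq X\quad\text{or}\quad
X\subseteq B .
\]
We use the following criterion, which is essentially that of \cite{BG}.

\begin{lemma}\label{crit}
Suppose that $\cB\subseteq\cP(E)$ satisfies:

(U1) no member of $\cB$ properly contains another;

(U2) if $B\in\cB$, $x\in B$ and $y\in E\setminus B$, then
$(B\setminus\{x\})\cup\{y\}\in\cB$;

(U3) every pair $I\subseteq X\subseteq E$ is settled by a member of $\cB$.

\noindent Then $\cB$ is the set of bases of a uniform matroid on $E$.
\end{lemma}

\begin{proof}
By (U3), $\cB\ne\emptyset$, and the exchange axiom follows from (U1) and (U2).
Let $I\subseteq X$ with $I$ independent, and let $B\in\cB$ settle $(I,X)$. If
$B\subseteq I$, then $B=I$ by (U1). So either $B\in[I,X]$, in which case $B$
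is the required maximal set, or $X\subseteq B$, in which case $X$ is.
\end{proof}

For subsets of $\omega_1$, write $D\subseteq^*D'$ if $D\setminus D'$ is
\emph{countable}, and $D=^*D'$ if $D\triangle D'$ is countable. The two
assertions we need are these.

\begin{quote}
(I) For every regular uncountable $\kappa$ there is
$\cA\subseteq\cP(\kappa)$, closed under complements and consisting of sets of
cardinality $\kappa$, such that:

(a) if $A,A'\in\cA$ and $|A\setminus A'|<\kappa$, then
$|A'\setminus A|<\kappa$;

(b) every pair $I\subseteq X\subseteq\kappa$ is settled by a member of $\cA$;

(c) $\cA$ meets $2^\kappa$ classes modulo $[\kappa]^{<\kappa}$.
\end{quote}

\begin{quote}
(II) Suppose that $A\subseteq\omega_1$ and its complement are uncountable.
Then there is $\cB_A\subseteq\{B:B=^*A\}$ which contains $A$, satisfies (U1)
and (U2), and has a member settling $(I,X)$ whenever $I\subseteq X$ and
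$I\subseteq^*A\subseteq^*X$.
\end{quote}

Theorem \ref{quot} is immediate from (I). Let us see how the two together give
Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\cA$ as in (I) for $\kappa=\omega_1$. The $=^*$-classes which meet $\cA$
fall into complementary pairs. From each pair choose one class, and a set $A$
in that class. Take $\cB_A$ from (II), and \emph{define}
\[
\cB_{\omega_1\setminus A}=\{\omega_1\setminus B:B\in\cB_A\}.
\]
The conclusion of (II) is symmetric under complements, so it holds for this
family as well. Every class meeting $\cA$ now has a representative $A$ and a
family $\cB_A$. Let $\cB$ be the union of these families.

Clearly $\cB$ is closed under complements, consists of uncountable sets, and
satisfies (U2). Members of $\cB$ from different classes are incomparable by
(I)(a), so (U1) holds.

To check (U3), let $I\subseteq X$. By (I)(b) some representative $A$ satisfies
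$I\subseteq^*A\subseteq^*X$ or $A\subseteq^*I$ or $X\subseteq^*A$. In the
first case (II) applies. If $A\subseteq^*I$, apply (II) to $(\emptyset,I)$ to
get $B\in\cB_A$ with $B\subseteq I$ or $I\subseteq B$. If $B\subseteq I$, then
$B$ settles $(I,X)$. If $I\subseteq B$, then $I=^*A$ and we are in the first
case. The case $X\subseteq^*A$ is symmetric.

By Lemma \ref{crit}, $\cB$ is the set of bases of a matroid as required. By
(I)(c) there are $2^{\aleph_1}$ pairs of classes. In each pair we may use
either $A$ or $A\cup\{\alpha\}$, for a fixed $\alpha\notin A$, as the chosen
set. By (U1), $A$ is a base exactly when the first choice is made. This gives
$2^{2^{\aleph_1}}$ different matroids, and an isomorphism class contains at
most $2^{\aleph_1}$ of them.
\end{proof}

\section{Proof of (I)}

Fix a regular uncountable $\kappa$. We first produce the chain of ideals.

\begin{proposition}\label{ideals}
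There are a limit ordinal $\theta$ and proper ideals $J_\beta$
($\beta<\theta$) on $\kappa$ such that:

(i) $J_\beta\subseteq J_\alpha$ for $\alpha<\beta$, and
$\bigcap_{\beta<\theta}J_\beta=[\kappa]^{<\kappa}$;

(ii) for every $\beta<\theta$ and every family $\mathcal F$ of fewer than
$2^\kappa$ subsets of $\kappa$, none of them in $J_\beta$, there is a set $G$
which belongs to $J_\alpha$ for all $\alpha<\beta$ and satisfies
$P\cap G\notin J_\beta$ and $P\setminus G\notin J_\beta$ for all
$P\in\mathcal F$.
\end{proposition}

\begin{proof}
By a theorem of Hausdorff there is an independent family of $2^\kappa$ subsets
of $\kappa$, and by a theorem of Solovay there is a map $\kappa\to\kappa$ all
of whose fibres are stationary (see \cite{Je} for both). Taking preimages, we
get sets $T_i\subseteq\kappa$ ($i\in\Lambda$), where $|\Lambda|=2^\kappa$,
which are independent modulo the non-stationary ideal.

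Let $\mathbb B$ be the completion of the free Boolean algebra on generators
$b_i$ ($i\in\Lambda$). By Sikorski's theorem, a homomorphism from a subalgebra
into a complete Boolean algebra extends to the whole algebra (see \cite{Ko}).
So there is a homomorphism $h:\cP(\kappa)\to\mathbb B$ which vanishes on
non-stationary sets and satisfies $h(T_i)=b_i$. A \emph{monomial} is a
non-zero finite meet of generators and complements of generators. Since
$\mathbb B$ is c.c.c., every $b\in\mathbb B$ is a join of monomials whose
indices lie in a countable set $\operatorname{supp}(b)\subseteq\Lambda$.

For $g,g':\kappa\to\kappa$ write $g\le_hg'$ if
$h(\{\delta:g(\delta)\le g'(\delta)\})=1$. Build a $\le_h$-increasing sequence
of functions, each pointwise above the identity, as follows. Start with the
identity. As long as the sequence has an upper bound $g$, append
$\max(g,\mathrm{id})+1$. The terms are distinct, so the process stops, at a
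limit ordinal below $(2^\kappa)^+$. A cofinal subsequence
$(g_\beta:\beta<\theta)$, with $\theta\le2^\kappa$ an infinite regular
cardinal, is increasing and has no $\le_h$-upper bound.

Partition $\Lambda$ into sets $\Lambda_\beta$ ($\beta<\theta$), each of
cardinality $2^\kappa$. Let $\cN_\beta$ be the ideal of all $S\subseteq\kappa$
such that
\[
h(S)\le\bigvee_{j\in s}b_j\quad\text{for some finite }
s\subseteq\bigcup_{\gamma>\beta}\Lambda_\gamma .
\]
For $D\subseteq\kappa$ put
\[
S_\beta(D)=\{\delta<\kappa:D\cap[\delta,g_\beta(\delta)]\ne\emptyset\},
\qquad J_\beta=\{D:S_\beta(D)\in\cN_\beta\}.
\]
Since $S_\beta$ preserves unions, $J_\beta$ is an ideal. It contains the
bounded sets and does not contain $\kappa$. For $\alpha<\beta$ we have
$h(S_\alpha(D))\le h(S_\beta(D))$ and $\cN_\beta\subseteq\cN_\alpha$, so
$J_\beta\subseteq J_\alpha$.

Let $D$ be unbounded and put $d(\delta)=\min(D\setminus\delta)$. There is
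$\alpha$ with $g_\alpha\not\le_hd$. Then $h(S_\alpha(D))\neq0$, so
$h(S_\alpha(D))$ lies above a monomial $m$. Choose $\beta\ge\alpha$ such that
all indices of $m$ lie in $\bigcup_{\gamma\le\beta}\Lambda_\gamma$. Then
$m\le h(S_\beta(D))$, and $m$ is not below a finite join of other generators.
Hence $D\notin J_\beta$. This proves (i).

Given $\beta$ and $\mathcal F$ as in (ii), choose $i\in\Lambda_\beta$ outside
all the sets $\operatorname{supp}(h(S_\beta(P)))$, $P\in\mathcal F$. Let $C$
be the club of ordinals closed under $g_\beta$. The intervals
$[\delta,g_\beta(\delta)]$, $\delta\in C$, are pairwise disjoint. Let $G$ be
the union of those with $\delta\in T_i$. For every $P\subseteq\kappa$ we then
have
\begin{equation}\label{split}
h(S_\beta(P\cap G))=h(S_\beta(P))\wedge b_i,\qquad
h(S_\beta(P\setminus G))=h(S_\beta(P))\wedge\neg b_i .
\end{equation}
In particular, for $\alpha<\beta$, $h(S_\alpha(G))\le h(S_\beta(G))=b_i$, so
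$G\in J_\alpha$. Now let $P\in\mathcal F$ and let
$s\subseteq\bigcup_{\gamma>\beta}\Lambda_\gamma$ be finite. The element
$h(S_\beta(P))\wedge\bigwedge_{j\in s}\neg b_j$ is non-zero, and it lies above
a monomial not involving $i$. So it meets both $b_i$ and $\neg b_i$. By
(\ref{split}), neither $P\cap G$ nor $P\setminus G$ is in $J_\beta$.
\end{proof}

Write $D\le_\beta D'$ if $D\setminus D'\in J_\beta$, and $D\equiv_\beta D'$ if
$D\triangle D'\in J_\beta$. Say that $D$ and $D'$ are \emph{balanced} if for
every $\beta<\theta$
\[
D\le_\beta D'\iff D'\le_\beta D .
\]
Write $D\prec D'$ if there is $\beta$ such that $D\le_\beta D'$,
$D'\not\le_\beta D$, and $D\equiv_\alpha D'$ for all $\alpha<\beta$. If $D$
and $D'$ are not balanced, then $D\prec D'$ or $D'\prec D$: take the least
$\beta$ at which the displayed equivalence fails, and recall that the ideals
decrease.

\begin{lemma}\label{step}
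Let $\cA'$ be a family of fewer than $2^\kappa$ pairwise balanced sets.
Suppose that $I\subseteq X$, and that $I\prec A_0$ and $A_1\prec X$ for some
$A_0,A_1\in\cA'$. Then there is $B\in[I,X]$ such that, for every $A\in\cA'$,
the sets $A$ and $B$ are balanced and
$|A\setminus B|=|B\setminus A|=\kappa$.
\end{lemma}

\begin{proof}
Let $\beta$ witness $I\prec A_0$ and let $\beta'$ witness $A_1\prec X$.
Passing to complements if necessary, we can assume that $\beta\ge\beta'$.

Let $A\in\cA'$. If $A\le_\beta I$, then $A\le_\beta A_0$, so
$A_0\le_\beta A\le_\beta I$, which is false. If $X\le_\beta A$, then
$A_1\le_{\beta'}X\le_{\beta'}A$, so $X\le_{\beta'}A\le_{\beta'}A_1$, which is
also false. Thus we may apply Proposition \ref{ideals}(ii) to $\beta$ and the
family of all sets $A\setminus I$ and $X\setminus A$ ($A\in\cA'$). With $G$ as
there, put
\[
B=I\cup(X\cap G).
\]
For $A\in\cA'$, the set $A\setminus B$ contains $(A\setminus I)\setminus G$
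and the set $B\setminus A$ contains $(X\setminus A)\cap G$. So neither is in
$J_\beta$, and both have cardinality $\kappa$. It follows that for
$\alpha\ge\beta$ neither $A\le_\alpha B$ nor $B\le_\alpha A$ holds. For
$\alpha<\beta$ we have $B\equiv_\alpha I\equiv_\alpha A_0$, and $A_0$ is
balanced with $A$. Hence $A$ and $B$ are balanced.
\end{proof}

We can now prove (I). By Proposition \ref{ideals}(ii) there is a set $A_*$
such that neither $A_*$ nor its complement is in $J_0$. These two sets are
balanced, and $\emptyset\prec A_*\prec\kappa$. Start with the family
consisting of these two sets, and list all pairs
$I\subseteq X\subseteq\kappa$ in order type $2^\kappa$.

Suppose that we have reached $(I,X)$, and that the family $\cA'$ built so far
is closed under complements and consists of fewer than $2^\kappa$ pairwise
balanced sets. We find a set $B$ which settles $(I,X)$ and is balanced with
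every member of $\cA'$.
\begin{itemize}
\item If $I$ or $X$ is balanced with every member, take it for $B$.
\item If $A\prec I$ for some $A\in\cA'$, apply Lemma \ref{step} to
$(\emptyset,I)$.
\item If $X\prec A$ for some $A\in\cA'$, apply it to $(X,\kappa)$.
\item In the remaining case it applies to $(I,X)$ itself.
\end{itemize}
Add $B$ and $\kappa\setminus B$ to the family. The set $\kappa\setminus B$ is
balanced with every member of $\cA'$, because $\cA'$ is closed under
complements. If $B$ were in $J_0$, then $B\le_0A_*$, so $A_*\le_0B$ and
$A_*\in J_0$. Thus $B\notin J_0$, and likewise
$\kappa\setminus B\notin J_0$. So these two sets have cardinality $\kappa$ and
are balanced with each other. At limit stages take unions.

Let $\cA$ be the final family. It satisfies (b) by construction, and (a) by
Proposition \ref{ideals}(i). Suppose that (c) fails. Apply Lemma \ref{step} to
$(\emptyset,\kappa)$ and a set of representatives for the classes met by
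$\cA$, including $A_*$. We get a set $B$ which is not comparable with any
member of $\cA$. Then no member settles $(B,B)$, contrary to (b). This
completes the proof of (I).

\section{Preliminaries to the proof of (II)}

We need a substitute, for countable subsets of $\omega_1$, of the counting
function $t\mapsto|D\cap t|$ of a set $D\subseteq\omega$. It is built by
diagonalizing at limit ordinals, as in the classical construction of coherent
sequences (see \cite{To}). At each limit ordinal we insert an additional
bounded term, which looks at the elements not yet counted. This term is
responsible for (G4) below.

\begin{proposition}\label{gauge}
There are functions $\Phi^\delta_t:\cP(\delta)\to[0,\infty)$, for
$\delta<\omega_1$ and $t<\omega$, with the following properties.

(G1) $\Phi^\delta_t(\emptyset)=0$; $\Phi^\delta_t$ is monotone; adding one
element to a set raises its value by at most $1$; and $\Phi^\delta_t(D)$ is
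the supremum of the values on the finite subsets of $D$.

(G2) If $\gamma<\delta$, then for all sufficiently large $t$ and all
$D\subseteq\delta$,
\[
\Phi^\delta_t(D)=\Phi^\gamma_t(D\cap\gamma)+\Phi^\delta_t(D\setminus\gamma).
\]

(G3) If $\alpha<\delta$, then for all sufficiently large $t$ and all
$D\subseteq\delta\setminus\{\alpha\}$,
$\Phi^\delta_t(D\cup\{\alpha\})=\Phi^\delta_t(D)+1$.

(G4) If $Y\subseteq\omega_1$ is uncountable and $\gamma<\omega_1$, there is
$\delta>\gamma$ such that
$\Phi^\delta_t(Y\cap\delta)\ge\Phi^\delta_t(\gamma)+t$ for all sufficiently
large $t$.
\end{proposition}

In (G2) and (G3) the bound on $t$ does not depend on $D$.

\begin{proof}
We define the functions by recursion on $\delta$, maintaining (G1) and (G2).
Let $\Phi^0_t=0$ and
\[
\Phi^{\delta+1}_t(D)=\Phi^\delta_t(D\cap\delta)+|D\cap\{\delta\}|.
\]
This preserves both properties.

Let $\delta$ be a limit, and fix a cofinal sequence $0=c_0<c_1<\cdots$ in
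$\delta$. Choose $0=r_0<r_1<\cdots$ in $\omega$ such that the identity in (G2)
holds for the pair $c_m<c_n$ whenever $m<n$ and $t\ge r_n$. Put $\gamma_t=c_n$
for $r_n\le t<r_{n+1}$. For $\alpha<\delta$, let $\ell(\alpha)$ be the largest
$t$ with $\gamma_t\le\alpha$. Put
\[
b(t)=\Phi^{\gamma_t}_t(\gamma_t)+t,
\]
and choose an increasing sequence of integers $K(t)\ge2^t(b(t)+1)$. For
$D\subseteq\delta$ define
\[
\sigma(D)=\sum_{\alpha\in D}\frac1{K(\ell(\alpha))}\in[0,\infty],\qquad
\varphi_t(D)=\min\{b(t),\,K(t)\,\sigma(D\setminus\gamma_t)\},
\]
and
\begin{equation}\label{def}
\Phi^\delta_t(D)=\Phi^{\gamma_t}_t(D\cap\gamma_t)+\varphi_t(D).
\end{equation}

If $\alpha\ge\gamma_t$, then $\ell(\alpha)\ge t$, so $\alpha$ contributes at
most $1$ to $K(t)\sigma(D\setminus\gamma_t)$. The two summands of (\ref{def})
depend on disjoint parts of $D$. Hence (G1) holds.

For $\gamma=c_m$, the identity in (G2) holds for $t\ge r_{m+1}$, by
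(\ref{def}) and the choice of the $r_n$. For general $\gamma$, take
$c_m>\gamma$. Apply the identity for $c_m<\delta$ to both $D$ and
$D\setminus\gamma$, and combine it with the identity for $\gamma<c_m$. This
completes the recursion.

Property (G3) follows from the definition of $\Phi^{\alpha+1}_t$, together
with (G2) for $\gamma=\alpha+1$ when $\alpha+1<\delta$.

For (G4), let $\delta>\gamma$ be a limit of limit points of $Y$, and use the
notation above for this $\delta$. For each $t$ the set
$Y\cap[\gamma_t,\delta)$ has an infinite subset which is bounded in $\delta$,
and $\ell$ is bounded on that subset. So $\varphi_t(Y\cap\delta)=b(t)$. Once
$\gamma_t\ge\gamma$, we have
$\Phi^\delta_t(\gamma)=\Phi^{\gamma_t}_t(\gamma)\le b(t)-t$.
\end{proof}

The functions $\Phi^\delta_t$ are not continuous, and the next lemma makes up
for this. Let $\delta$ be a limit and $D_0\subseteq D_1\subseteq\delta$. Call
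the interval $[D_0,D_1]$ \emph{steady} if for every $t$ there is
$\varepsilon<\delta$ such that
\begin{equation}\label{steady}
|\Phi^\delta_t(D)-\Phi^\delta_t(D')|\le1\quad\text{whenever }
D,D'\in[D_0,D_1]\text{ and }D\cap\varepsilon=D'\cap\varepsilon .
\end{equation}

\begin{lemma}\label{two}
If $\delta$ is a limit and $D_0\subseteq D_1\subseteq\delta$, there is
$D^*\in[D_0,D_1]$ such that both $[D_0,D^*]$ and $[D^*,D_1]$ are steady.
\end{lemma}

\begin{proof}
We use the notation of (\ref{def}). Let
$R_t=(D_1\setminus D_0)\setminus\gamma_t$. If $K(t)\sigma(R_t)\le b(t)$, put
$Z_t=R_t$. Otherwise choose a finite $Z_t\subseteq R_t$ with
\[
b(t)\le K(t)\sigma(Z_t)\le b(t)+1;
\]
this is possible since each element contributes at most $1$. In either case
$\sigma(Z_t)\le2^{-t}$ and $\varphi_t(D_0\cup Z_t)=\varphi_t(D_1)$. Let
$Z=\bigcup_tZ_t$ and $D^*=D_0\cup Z$.

Each $\varphi_t$ is constant on $[D^*,D_1]$, so there (\ref{steady}) holds
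with $\varepsilon=\gamma_t$. Since $\sigma(Z)\le2$, there is
$\varepsilon\ge\gamma_t$ below $\delta$ with
$K(t)\sigma(Z\setminus\varepsilon)\le1$. This $\varepsilon$ gives
(\ref{steady}) on $[D_0,D^*]$.
\end{proof}

We come to the intermediate value property.

\begin{proposition}\label{ivt}
Let $L$ be either $\limsup_t$ or $\liminf_t$. Let $\delta<\omega_1$, let
$(a_t)$ be a sequence of reals, and put $f_t(D)=\Phi^\delta_t(D)-a_t$. If
$D_0\subseteq D_1\subseteq\delta$, $Lf_t(D_0)=-\infty$ and
$Lf_t(D_1)=+\infty$, then $Lf_t(D)$ is finite for some $D\in[D_0,D_1]$.
\end{proposition}

\begin{proof}
Suppose not, and take a counterexample with $\delta$ least. Every
$D\in[D_0,D_1]$ is then either \emph{low} ($Lf_t(D)=-\infty$) or \emph{high}
($Lf_t(D)=+\infty$). We claim:

\begin{quote}
($\ast$) If $D,D'\in[D_0,D_1]$ and $D\triangle D'\subseteq\gamma$ for some
$\gamma<\delta$, then $D$ and $D'$ are both low or both high.
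\end{quote}

By comparing each set with $D\cap D'$, we can assume $D\subseteq D'$. By (G2),
for all large $t$ and all $C\in[D,D']$,
\[
f_t(C)=\Phi^\gamma_t(C\cap\gamma)-
\bigl(a_t-\Phi^\delta_t(D\setminus\gamma)\bigr).
\]
If $D$ were low and $D'$ high, the minimality of $\delta$ would give
$C\in[D,D']$ with $Lf_t(C)$ finite. This proves ($\ast$).

Clearly $\delta\ne0$. If $\delta=\gamma+1$, then $D_0\cup(D_1\cap\{\gamma\})$
is high by ($\ast$) and low by (G1). So $\delta$ is a limit. The set $D^*$ of
Lemma \ref{two} is low or high, so after replacing $D_0$ or $D_1$ by $D^*$ we
can assume that $[D_0,D_1]$ is steady.

In both cases below we construct sets $C_j\in[D_0,D_1]$, integers
$t_0<t_1<\cdots$, and ordinals
$\varepsilon_0\le\varepsilon_1\le\cdots$ below $\delta$. The ordinal
$\varepsilon_j$ is chosen to satisfy (\ref{steady}) for all $t<t_j$, and
$C_{j+1}$ will agree with $C_j$ below $\varepsilon_j$.

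\smallskip

\emph{Case 1: $L=\limsup$.} The $C_j$ will increase, and $f_t(C_j)\le0$ for
all $t\ge t_j$. Begin with $C_0=D_0$ and a suitable $t_0$.

Given $C_j$ and $t_j$, the set $C_j\cup(D_1\setminus\varepsilon_j)$ is high by
($\ast$). So by (G1) there are $t\ge t_j$ and a finite
$F\subseteq D_1\setminus\varepsilon_j$ with $f_t(C_j\cup F)>0$. Add the
elements of $F$ to $C_j$ one at a time, and let $C_{j+1}$ be the last set
obtained which satisfies $f_t\le0$ for all $t\ge t_j$. By (G1) there is
$s_j\ge t_j$ with $f_{s_j}(C_{j+1})>-1$. Put $t_{j+1}=s_j+1$.

Let $D=\bigcup_jC_j$. It agrees with $C_{j+1}$ below $\varepsilon_{j+1}$, so
$f_t(D)\le1$ for $t_j\le t<t_{j+1}$. By monotonicity $f_{s_j}(D)>-1$. Hence
$\limsup_tf_t(D)$ is finite, a contradiction.

\smallskip

\emph{Case 2: $L=\liminf$.} The $C_j$ will decrease, $D_1\setminus C_j$ will
be bounded in $\delta$, and $f_t(C_j)>0$ for all $t\ge t_j$. Begin with
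$C_0=D_1$ and a suitable $t_0$.

Given $C_j$ and $t_j$, the set $(C_j\cap\varepsilon_j)\cup D_0$ is low by
($\ast$), so $f_s\le-1$ on it for some $s\ge t_j$. Choose
$\varepsilon\ge\varepsilon_j$ satisfying (\ref{steady}) for $s$, and put
\[
R=(C_j\setminus D_0)\cap[\varepsilon_j,\varepsilon),\qquad C'=C_j\setminus R .
\]
Then $C'$ agrees with $(C_j\cap\varepsilon_j)\cup D_0$ below $\varepsilon$, so
$f_s(C')\le0$. On the other hand $C'$ is high by ($\ast$), so there are only
finitely many $t\ge t_j$ with $f_t(C')\le0$. Since $f_t(C_j)>0$ for these $t$,
(G1) provides a finite $F\subseteq R$ such that $f_t(C'\cup F)>0$ for all
$t\ge t_j$. Add the elements of $F$ to $C'$ one at a time, and let $C_{j+1}$
be the first set obtained which satisfies $f_t>0$ for all $t\ge t_j$. By (G1)
there is $s_j\ge t_j$ with $f_{s_j}(C_{j+1})\le1$. Put $t_{j+1}=s_j+1$.

Let $D=\bigcap_jC_j$. As before, $f_t(D)>-1$ for $t_j\le t<t_{j+1}$, while
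$f_{s_j}(D)\le1$. Hence $\liminf_tf_t(D)$ is finite, again a contradiction.
\end{proof}

\section{Proof of (II)}

Fix $A\subseteq\omega_1$ such that $A$ and its complement are uncountable. For
$B=^*A$, choose a countable $\delta\supseteq A\triangle B$ and define the
\emph{index} of $B$ to be
\[
i(B)=\limsup_t\bigl(\Phi^\delta_t(B\setminus A)-
\Phi^\delta_t(A\setminus B)\bigr)\in[-\infty,+\infty].
\]
By (G2) this does not depend on $\delta$. The index is monotone in $B$, and
$i(A)=0$. By (G3),
\begin{equation}\label{one}
i(B\cup\{\alpha\})=i(B)+1\qquad\text{for }\alpha\notin B .
\end{equation}
Let
\[
\cB_A=\{B:B=^*A\text{ and }0\le i(B)<1\}.
\]
Then $A\in\cB_A$, and (U1) and (U2) follow from (\ref{one}) and monotonicity.
For the remaining clause of (II) we use two claims.

\begin{quote}
(II.1) If $B_0\subseteq B_1$, $B_0=^*A=^*B_1$, $i(B_0)<1$ and $i(B_1)\ge0$,
then $\cB_A$ meets $[B_0,B_1]$.
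\end{quote}

\begin{quote}
(II.2) Let $B=^*A$ and let $Y$ be uncountable. If $Y\cap B=\emptyset$, there
is a countable $Z\subseteq Y$ with $i(B\cup Z)=+\infty$. If $Y\subseteq B$,
there is a countable $Z\subseteq Y$ with $i(B\setminus Z)=-\infty$.
\end{quote}

Let us first deduce (II) from them. By (II.2) and (II.1), every set $C=^*A$
with $i(C)<1$ is contained in a member of $\cB_A$, and every $C=^*A$ with
$i(C)\ge0$ contains one.

Now let $I\subseteq X$ with $I\subseteq^*A\subseteq^*X$. The set
$M=I\cup(A\cap X)$ lies in $[I,X]$, and $M=^*A$. If $M\setminus I$ is
countable, put $B_0=I$. Otherwise use (II.2) to choose $B_0\in[I,M]$ with
$B_0=^*A$ and $i(B_0)=-\infty$. Similarly, put $B_1=X$ if $X\setminus M$ is
countable, and otherwise choose $B_1\in[M,X]$ with $B_1=^*A$ and
$i(B_1)=+\infty$.

If $i(B_0)\ge1$, then $B_0=I$, and $I$ contains a member of $\cB_A$. If
$i(B_1)<0$, then $B_1=X$, and $X$ is contained in a member of $\cB_A$. In the
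remaining case (II.1) gives a member of $\cB_A$ in $[I,X]$. So in every case
$(I,X)$ is settled.

\begin{proof}[Proof of (II.1)]
We first find $B'\in[B_0,B_1]$ of finite index. We can assume that
$i(B_0)=-\infty$ and $i(B_1)=+\infty$. Fix a countable $\delta$ containing
$A\triangle B_0$ and $A\triangle B_1$, and let $M=B_0\cup(B_1\cap A)$. If
$i(M)$ is finite, take $B'=M$.

Suppose that $i(M)=-\infty$. The sets in $[M,B_1]$ all have the same
intersection with $A$. Apply Proposition \ref{ivt} with $L=\limsup$ and
\[
D_0=B_0\setminus A,\qquad D_1=B_1\setminus A,\qquad
a_t=\Phi^\delta_t(A\setminus B_1).
\]
For the resulting $D$, the set $B'=(B_1\cap A)\cup D$ has finite index.

Suppose that $i(M)=+\infty$. The sets $B\in[B_0,M]$ all have the same part
outside $A$, and for them
\[
i(B)=-\liminf_t\bigl(\Phi^\delta_t(A\setminus B)-a_t\bigr),
\qquad\text{where }a_t=\Phi^\delta_t(B_0\setminus A).
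\]
Apply Proposition \ref{ivt} with $L=\liminf$, $D_0=A\setminus B_1$ and
$D_1=A\setminus B_0$. For the resulting $D$, the set
$B'=(B_0\setminus A)\cup(A\setminus D)$ has finite index.

Now if $i(B')<0$, add elements of $B_1\setminus B'$ one at a time. By
(\ref{one}) each step raises the index by exactly $1$. Since $i(B_1)\ge0$, we
cannot run out of elements before the index reaches $[0,1)$. If $i(B')\ge1$,
remove elements of $B'\setminus B_0$ in the same way.
\end{proof}

\begin{proof}[Proof of (II.2)]
Discarding countably many elements of $Y$, we can assume that
$Y\cap A=\emptyset$ in the first case and $Y\subseteq A$ in the second. Choose
a countable $\gamma\supseteq A\triangle B$, take $\delta$ from (G4), and let
$Z=Y\cap\delta$.

In the first case $(B\cup Z)\setminus A\supseteq Z$ and
$A\setminus(B\cup Z)\subseteq\gamma$. So the expression defining $i(B\cup Z)$
is at least $\Phi^\delta_t(Z)-\Phi^\delta_t(\gamma)\ge t$ for all large $t$.
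In the second case $(B\setminus Z)\setminus A\subseteq\gamma$ and
$A\setminus(B\setminus Z)\supseteq Z$. So the expression defining
$i(B\setminus Z)$ is at most $-t$ for all large $t$.
\end{proof}

This establishes (II), and with it Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BG} N. Bowler and S. Geschke, \emph{Self-dual uniform matroids on
infinite sets}, Proc. Amer. Math. Soc. \textbf{144} (2016), 459--471.

\bibitem{BDKPW} H. Bruhn, R. Diestel, M. Kriesell, R. Pendavingh and
P. Wollan, \emph{Axioms for infinite matroids}, Adv. Math. \textbf{239}
(2013), 18--46.

\bibitem{EGJKP} J. Erde, J. P. Gollin, A. Jo\'o, P. Knappe and M. Pitz,
\emph{Base partition for mixed families of finitary and cofinitary matroids},
arXiv:1910.05601.

\bibitem{GJ} J. P. Gollin and A. Jo\'o, \emph{Wild generalised truncation of
infinite matroids}, arXiv:2504.05064.

\bibitem{H} D. A. Higgs, \emph{Equicardinality of bases in $B$-matroids},
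Canad. Math. Bull. \textbf{12} (1969), 861--862.

\bibitem{Je} T. Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{Jo} A. Jo\'o, \emph{Intersection of a partitional and a general
infinite matroid}, arXiv:2009.07205.

\bibitem{Ko} S. Koppelberg, \emph{Handbook of Boolean Algebras}, vol.~1,
North-Holland, 1989.

\bibitem{Ku} K. Kunen, \emph{Ultrafilters and independent sets}, Trans. Amer.
Math. Soc. \textbf{172} (1972), 299--306.

\bibitem{OAI} OpenAI, \emph{A counterexample to the infinite matroid
packing/covering conjecture}, preprint, September 2026,
github.com/openai/math.

\bibitem{To} S. Todorcevic, \emph{Walks on Ordinals and Their
Characteristics}, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
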